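\documentclass[11pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\title{On the Second Chern Classes of Smooth Threefolds\\ with Nef Anticanonical Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\TT}{\mathcal T}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}

\begin{document}

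\maketitle

\begin{abstract}
We give a short proof that $c_2(X)$ is pseudo-effective for every smooth projective threefold $X$ with $-K_X$ nef. The proof needs no extra hypothesis and works in all dimensions. In place of minimal model theory or the weak positivity theorem, it uses a Jacobian determinant and one application of Kawamata--Viehweg vanishing.
\end{abstract}

\section{Introduction}\label{S1}

The sign of the first Chern class of a projective variety puts constraints on the second. Miyaoka showed that $c_2(X)$ is pseudo-effective for a minimal threefold $X$ (cf.\ \cite{mi}). This paper gives a simple proof of the corresponding statement for the opposite sign.

\begin{thm}[Main Theorem]\label{main}
If the anticanonical divisor of a smooth projective threefold $X$ is nef, then $c_2(X)$ is pseudo-effective.
\end{thm}

Xie \cite{xie} proved this under a hypothesis ${\rm (AD_{III})}$ on two types of divisorial contractions. He divided the problem according to the numerical dimension of $-K_X$, the irregularity and Mori's list of extremal rays. Ou \cite[Corollary 1.5]{ou} removed the hypothesis, in every dimension and allowing singularities. He proved Peternell's conjecture \cite{pe} that the tangent sheaf $\TT_X$ is generically nef, and then applied an inequality of Miyaoka. Recent refinements also go through generic nefness (cf.\ \cite{ijz}, \cite{liu}).

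Ou's proof rests on two substantial theorems. By Campana and P\u{a}un \cite[Theorem 1.1]{cp}, a suitable step $\FF$ of the Harder--Narasimhan filtration of $\TT_X$ is the foliation defined by a rational fibration. A result of Druel \cite[Proposition 4.1]{dr} then shows that $c_1(\TT_X/\FF)$ is pseudo-effective. Druel's result in turn requires the family of leaves, a base change which makes its fibers reduced in codimension one, and the weak positivity theorem for log canonical pairs.

We keep Ou's outline, but we quote neither theorem, and we use none of these three tools. The main idea is to parametrize the leaves of $\FF$ by the points of $X$ itself. The resulting family has a tautological section, and a Jacobian determinant gives a twisted canonical form on a general fiber which does not vanish at the marked point. Over a general curve in $X$, the degree of $\TT_X/\FF$ becomes an intersection number with that section. One application of the Kawamata--Viehweg vanishing theorem shows that this number is non-negative. The singular fibers are never examined, and there is no division into cases.

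Several ideas are borrowed, although we prove them in full. The computation in Proposition \ref{reduction} is Miyaoka's. The graph of a foliation and the dimension count in Lemma \ref{graph} are due to Bogomolov and McQuillan \cite{bm} and Bost \cite{bo}; we use them in the form of \cite[\S 4]{cp}. Families of leaves with a section over a curve occur in \cite{bm} and \cite{kst}, and H\"oring \cite[Theorem 3.1]{ho} used them to study the generic nefness of twisted cotangent sheaves. The sources of Lemma \ref{direct} are given in Remark \ref{credit}. What we contribute is the shortcut from the graph to generic nefness, through Lemma \ref{jacobian} and the argument of \S\ref{S3}.

In \S\ref{S2} we list the classical results that we quote, reduce Theorem \ref{main} to the generic nefness of $\TT_X$, and recover Xie's application to effective non-vanishing in the smooth case. In \S\ref{S3} we treat families over a curve, and in \S\ref{S4} we finish the proof.

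All varieties are complex, and projective bundles parametrize quotients.

\section{Preliminaries and application}\label{S2}

\begin{defn}\label{slopes}
Let $X$ be a smooth projective variety of dimension $n$. A 1-cycle is pseudo-effective if its class lies in $\overline{NE}(X)$. By Kleiman's criterion, this means that it has non-negative degree on every ample divisor.

A polarization is a sequence $(H_1,\dots,H_{n-1})$ of ample $\Q$-divisors. It assigns to a nonzero torsion-free sheaf $\FF$ the degree $\deg\FF=c_1(\FF).H_1\cdots H_{n-1}$ and the slope $\deg\FF/\rank\FF$. On a curve this is the usual degree. The Harder--Narasimhan filtration of $\FF$ has torsion-free semistable graded pieces with strictly decreasing slopes. We write $\mu_{\max}(\FF)$ and $\mu_{\min}(\FF)$ for the first and the last of these slopes.

We call $\FF$ generically nef if $\mu_{\min}(\FF)\geq 0$ for every polarization.
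\end{defn}

Besides standard tools such as resolution of singularities and the Hodge index theorem, we use the following four facts.

\begin{thm}\label{facts}
In {\rm (i)} and {\rm (ii)}, let $\FF,\GG$ be nonzero torsion-free sheaves on a smooth projective variety of dimension $n\geq 2$ with a polarization $(H_1,\dots,H_{n-1})$.

{\rm (i)} The slope $\mu_{\min}$ is additive on tensor products modulo torsion. In particular, $\Hom(\FF^{\otimes k},\GG)=0$ if $k\mu_{\min}(\FF)>\mu_{\max}(\GG)$ {\rm (cf.\ \cite[\S 3]{mi}, \cite[Theorem 4.2]{gkp})}.

{\rm (ii) (Bogomolov)} If $\GG$ is semistable of rank $r$, then
\[ \bigl(2rc_2(\GG)-(r-1)c_1(\GG)^2\bigr).H_1\cdots H_{n-2}\geq 0 \]
{\rm (cf.\ \cite[Corollary 4.7]{mi})}.

{\rm (iii) (Hartshorne)} Let $\EE\neq 0$ be a vector bundle on a smooth projective curve, $\xi$ the tautological divisor on $\PP(\EE)$, and $F$ a fiber. Then $\xi-\mu_{\min}(\EE)F$ is nef {\rm (cf.\ \cite[Theorem 6.4.15]{la})}.

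{\rm (iv) (Kawamata--Viehweg)} Let $D$ be an integral divisor on a smooth projective variety $V$. Suppose that $D-K_V\equiv P+\Delta$, where $P$ is a nef and big $\Q$-divisor, and $\Delta$ is a $\Q$-divisor with simple normal crossing support and coefficients in $[0,1)$. Then $H^i(V,\OO_V(D))=0$ for $i>0$ {\rm (cf.\ \cite[Theorem 9.1.18]{la})}.
\end{thm}

The next proposition is a special case of \cite[Theorem 6.1]{mi}. Perturbing $-K_X$ to an ample divisor handles all numerical dimensions at once (cf.\ also \cite[\S 2.2]{liu}).

\begin{prop}\label{reduction}
Let $X$ be a smooth projective variety of dimension $n\geq 2$ such that $-K_X$ is nef and $\TT_X$ is generically nef. Then $c_2(X).H_1\cdots H_{n-2}\geq 0$ for all ample divisors $H_1,\dots,H_{n-2}$.
\end{prop}

\begin{proof}
Put $L=-K_X$, $S=H_1\cdots H_{n-2}$ and $P=L+\varepsilon H$, where $H$ is ample and $\varepsilon>0$ is rational. Let $\GG_i$ be the Harder--Narasimhan graded pieces of $\TT_X$ for the polarization $(H_1,\dots,H_{n-2},P)$, with ranks $r_i$ and degrees $d_i$. Then $d_i\geq 0$ and $\sum d_i=L.P.S\leq P^2.S$. The class $c_1^2-2c_2$ is additive in exact sequences, so Theorem \ref{facts}(ii) and the Hodge index theorem give
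\[
(L^2-2c_2(X)).S\leq\sum_i\frac{c_1(\GG_i)^2.S}{r_i}
\leq\sum_i\frac{d_i^2}{r_i\,P^2.S}
\leq\frac{(\sum_i d_i)^2}{P^2.S}\leq L.P.S.
\]
Hence $2c_2(X).S\geq-\varepsilon L.H.S$, and we let $\varepsilon$ tend to $0$.
\end{proof}

It therefore remains to prove that $\TT_X$ is generically nef. Before doing so, we record the application of Theorem \ref{main} to Kawamata's Effective Non-vanishing Conjecture (cf.\ \cite{ka00}, \cite[Proposition 2.6]{xie}). It is not used later.

\begin{cor}\label{nonvanishing}
Let $D$ be a nef Cartier divisor on a smooth projective threefold $X$. If $-K_X$ is nef and $D-K_X$ is big, then $H^0(X,\OO_X(D))\neq 0$.
\end{cor}

\begin{proof}
Theorem \ref{facts}(iv) and the Riemann--Roch formula give
\[ h^0(\OO_X(D))=\chi(\OO_X(D))=\frac{1}{12}D.(D-K_X).(2D-K_X)+\frac{1}{24}(2D-K_X).c_2(X). \]
If $D\equiv 0$, then $-K_X$ is nef and big, and this number is $\chi(\OO_X)=1$. Otherwise, write $D-K_X$ as the sum of an ample $\Q$-divisor $H$ and an effective one. The first term is then at least $D.H^2/12>0$, and the second is non-negative by Theorem \ref{main}.
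\end{proof}

\section{Proof of the semipositivity over a curve}\label{S3}

In this section, $g:W\rightarrow C$ is a surjective morphism from a smooth projective variety to a smooth projective curve, and $K_{W/C}=K_W-g^*K_C$. Nothing is assumed about the fibers.

\begin{lem}\label{direct}
Let $D=mK_{W/C}+A$, where $m$ is a positive integer and $A$ is an ample divisor. If the vector bundle $\EE=g_*\OO_W(D)$ is nonzero, then $\mu_{\min}(\EE)>0$.
\end{lem}

\begin{proof}
Let $\EE\rightarrow\QQ$ be the last quotient of the Harder--Narasimhan filtration. It is semistable of slope $\mu=\mu_{\min}(\EE)$ and of some rank $k$. Assuming $\mu\leq 0$, we show that $\Hom(\EE,\QQ)=0$, which is a contradiction. On any variety over $C$, we write $F$ for the numerical class of a fiber.

First we express $\EE$ as the direct image of an adjoint divisor. The image of $g^*\EE\rightarrow\OO_W(D)$ is $\mathfrak b\otimes\OO_W(D)$ for a nonzero ideal sheaf $\mathfrak b$. Let $\pi:W'\rightarrow W$ be a log resolution of $\mathfrak b$, and put $h=g\circ\pi$. Then $\pi^*D=M+B$, where $B$ is effective with simple normal crossing support and $h^*\EE$ surjects onto $\OO_{W'}(M)$. By Theorem \ref{facts}(iii), $M-\mu F$ is nef.

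Put $\theta=1-1/m$, so that $D=K_{W/C}+\frac1mA+\theta D$, and consider the integral divisor
\begin{equation}\label{adjoint}
D'=\pi^*D+K_{W'/W}-\lfloor\theta B\rfloor=K_{W'/C}+\frac1m\pi^*A+\theta M+\{\theta B\}.
\end{equation}
We have $M\leq D'\leq\pi^*D+K_{W'/W}$. Both ends have direct image $\EE$ on $C$: the left by construction, and the right because $K_{W'/W}$ is effective and exceptional. Hence $h_*\OO_{W'}(D')=\EE$.

Next we twist by $\QQ^*$. Let $V=\PP(h^*\QQ^*)$, with tautological divisor $\xi$. We omit pullbacks to $V$ from the notation. Since $\QQ^*$ is semistable of slope $-\mu$, the class $\lambda=\xi+\mu F$ is nef by Theorem \ref{facts}(iii). Moreover $K_V\equiv K_{W'}-k\lambda$. By (\ref{adjoint}), the divisor $G=D'+K_C+\xi$ satisfies
\[
G-K_V\equiv\Bigl(\frac1mA+(k+1)\lambda\Bigr)+\theta(M-\mu F)+\frac{-\mu}{m}F+\{\theta B\}.
\]
The first three terms are nef, since $\mu\leq 0$. The first is also big, since $A$ and $\lambda$ are nef and $A^{\dim W}.\lambda^{k-1}>0$. The last term has simple normal crossing support, since $V\rightarrow W'$ is smooth. Thus $H^1(V,\OO_V(G))=0$ by Theorem \ref{facts}(iv).

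The direct image of $\OO_V(G)$ on $C$ is $\EE\otimes\QQ^*\otimes\omega_C$. Its $H^1$ injects into $H^1(V,\OO_V(G))$ by the Leray spectral sequence, and so it vanishes. By Serre duality, $\Hom(\EE,\QQ)=0$.
\end{proof}

\begin{rem}\label{credit}
The statement of Lemma \ref{direct} is a variant of the semipositivity theorems of Kawamata \cite{ka82} and Viehweg \cite{vi}. Deriving such results from vanishing theorems goes back to Koll\'ar \cite{ko}, and the use of the fraction $1-1/m$ of the base divisor is Viehweg's device (cf.\ also \cite[\S 2]{vz}, \cite{ps}). The twist by $\QQ^*$ lets us do without the usual fiber products and base changes.
\end{rem}

\begin{prop}\label{section}
Let $s:C\rightarrow W$ be a section of $g$, $L$ a nef divisor on $W$, and $N=K_{W/C}+L$. Suppose that for general $x\in C$, the restriction of $\OO_W(N)$ to $g^{-1}(x)$ has a global section which does not vanish at $s(x)$. Then $N.s(C)\geq 0$.
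\end{prop}

\begin{proof}
Fix a very ample divisor $A$ on $W$. For $m\geq 1$, put $D=mN+A$ and $\EE=g_*\OO_W(D)$. For general $x$, the restriction of $\OO_W(D)$ to $g^{-1}(x)$ also has a section which does not vanish at $s(x)$. By generic base change, the evaluation map $\EE\rightarrow s^*\OO_W(D)$ is nonzero. Since $D-mK_{W/C}=mL+A$ is ample, Lemma \ref{direct} gives
\[ (mN+A).s(C)\geq\mu_{\min}(\EE)>0. \]
Divide by $m$ and let $m$ tend to infinity.
\end{proof}

\section{Proof of the generic nefness}\label{S4}

Let $X$ be a smooth projective variety of dimension $n\geq 2$ with a polarization $(H_1,\dots,H_{n-1})$. We construct the family to which Proposition \ref{section} will be applied.

\begin{lem}\label{graph}
Let $\FF\subset\TT_X$ be a saturated subsheaf of rank $r>0$ which is closed under the Lie bracket and has $\mu_{\min}(\FF)>0$. Let $U\subset X$ be the open set where $\TT_X/\FF$ is locally free. Then there are a smooth projective variety $Y$ of dimension $n+r$, morphisms $p,e:Y\rightarrow X$ and a holomorphic map $s:U\rightarrow Y$ such that

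{\rm (i)} $p(s(x))=e(s(x))=x$ for all $x\in U$;

{\rm (ii)} $de$ maps the kernel of $dp:s^*\TT_Y\rightarrow\TT_U$ isomorphically onto $\FF|_U$.
\end{lem}

\begin{proof}
By the Frobenius theorem, near each $x\in U$ the bundle $\FF$ is the kernel of the differential of a holomorphic submersion $t$ to $\mathbb C^{n-r}$. Let $\Sigma_x$ be the germ at $(x,x)$ of
\[ \{(y,z)\mid t(y)=t(z)\}\subset X\times X. \]
It does not depend on $t$, is smooth of dimension $n+r$, and contains the germ of the diagonal. The normal bundle of the diagonal in $\Sigma_x$ is the tangent bundle along the fibers of the first projection, and the second projection identifies it with $\FF$. The Zariski closure $Z$ of $\Sigma_x$ is irreducible. By the identity theorem it is locally constant in $x$, hence independent of $x$.

We claim that $\dim Z=n+r$. Choose a very ample divisor $A$ on $X$ such that $\FF(A)$ is globally generated, and put $\LL=(\OO_X(A)\boxtimes\OO_X(A))|_Z$. A nonzero section of $\LL^{\otimes m}$ does not vanish identically on any $\Sigma_x$. Filtering by the order of vanishing along the diagonal in these germs, we get
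\[ h^0(Z,\LL^{\otimes m})\leq\sum_{k\geq 0}h^0\bigl(U,\Sym^k\FF^*\otimes\OO_X(2mA)\bigr). \]
The complement of $U$ has codimension at least $2$. By Hartogs' theorem and GAGA, a holomorphic section counted on the right therefore extends to an algebraic map $\FF^{\otimes k}\rightarrow\OO_X(2mA)$. Fix an integer $c\geq 2\deg\OO_X(A)/\mu_{\min}(\FF)$. By Theorem \ref{facts}(i), the terms with $k>cm$ vanish.

To bound the other terms, take $r$ generically independent sections of $\FF(A)$. They give an injection $\FF^*\rightarrow\OO_X(A)^{\oplus r}$, so over $U$ the bundle $\Sym^k\FF^*$ injects into a sum of $\binom{k+r-1}{r-1}$ copies of $\OO_X(kA)$. Hence
\[ h^0(Z,\LL^{\otimes m})\leq\binom{cm+r}{r}\,h^0\bigl(X,\OO_X((c+2)mA)\bigr)=O(m^{n+r}). \]
As $\LL$ is ample and $Z$ contains $\Sigma_x$, the claim follows.

Thus $\Sigma_x$ is a smooth irreducible component of the analytic germ of $Z$ at $(x,x)$. Normalization separates the components of a germ and leaves the smooth ones unchanged. So $\Sigma_x$ is identified with the germ of the normalization $Z^\nu$ at a smooth point $s(x)$. Under this identification $s$ is, near $x$, the diagonal map. Let $Y\rightarrow Z^\nu$ be a projective resolution which is an isomorphism over the smooth locus, and let $p,e$ be induced by the two projections. Then (i) and (ii) hold because they hold on each $\Sigma_x$.
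\end{proof}

\begin{lem}\label{jacobian}
In the situation of Lemma \ref{graph}, let $x\in U$ be a regular value of $p$, and put $Y_x=p^{-1}(x)$. Then $K_{Y_x}-e^*K_X|_{Y_x}$ has a global section which does not vanish at $s(x)$.
\end{lem}

\begin{proof}
Take a small polydisc $T\subset U$ of dimension $n-r$ through $x$, transverse to $\FF$ and consisting of regular values of $p$. Then $Y_T=p^{-1}(T)$ is a manifold of dimension $n$. Its tangent space at $s(x)$ is the direct sum of $\ker dp$ and the tangent space of $s(T)$. The differential $de$ maps these onto the fiber of $\FF$ at $x$ and the tangent space of $T$, respectively. So the Jacobian determinant of $e:Y_T\rightarrow X$ is a section of $K_{Y_T}-e^*K_X$ which does not vanish at $s(x)$. Restrict it to $Y_x$, whose normal bundle in $Y_T$ is trivial.
\end{proof}

\begin{thm}\label{generic}
If $-K_X$ is nef, then $\TT_X$ is generically nef.
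\end{thm}

\begin{proof}
Suppose that $\mu_{\min}(\TT_X)<0$ for some polarization $(H_1,\dots,H_{n-1})$. After scaling, we may take the $H_i$ to be very ample. Let $\FF$ be the largest step of the Harder--Narasimhan filtration of $\TT_X$ whose graded pieces all have positive slope. Then
\[ \mu_{\max}(\TT_X/\FF)\leq 0,\qquad \deg(\TT_X/\FF)<0. \]
Since $\deg\TT_X\geq 0$, we have $\FF\neq 0$, and $\mu_{\min}(\FF)>0$. The Lie bracket induces an $\OO_X$-linear map $\FF\otimes\FF\rightarrow\TT_X/\FF$, which is zero by Theorem \ref{facts}(i). So Lemma \ref{graph} provides $U,Y,p,e$ and $s$.

Let $C$ be the intersection of general members of $|H_1|,\dots,|H_{n-1}|$. It is a smooth connected curve contained in $U$. By generic smoothness, its general point is a regular value of $p$. By Bertini's theorem for the free linear systems $p^*|H_i|$, the scheme $p^{-1}(C)$ is smooth. Let $W$ be its connected component containing $s(C)$, and let $g:W\rightarrow C$ be the restriction of $p$. The section $s|_C$ is algebraic since $C$ is projective.

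The divisor $L=-e^*K_X|_W$ is nef. By Lemma \ref{jacobian}, $K_{W/C}+L$ satisfies the hypothesis of Proposition \ref{section}. By Lemma \ref{graph}, $L.s(C)=\deg\TT_X$, and $g$ is smooth along $s(C)$ with relative tangent bundle $\FF|_C$ there. Therefore
\[ 0\leq(K_{W/C}+L).s(C)=-\deg\FF+\deg\TT_X=\deg(\TT_X/\FF)<0, \]
a contradiction.
\end{proof}

\begin{cor}\label{final}
Let $X$ be a smooth projective variety of dimension $n\geq 2$ whose anticanonical divisor is nef. Then $c_2(X).H_1\cdots H_{n-2}\geq 0$ for all ample divisors $H_1,\dots,H_{n-2}$. In particular, Theorem \ref{main} holds.
\end{cor}

\begin{proof}
Combine Theorem \ref{generic} with Proposition \ref{reduction}. For $n=3$, the inequality says that $c_2(X)$ is pseudo-effective.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bm} F.~Bogomolov, M.~McQuillan, Rational curves on foliated varieties, in: \textit{Foliation Theory in Algebraic Geometry}, Simons Symp., Springer, 2016, 21--51.

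\bibitem{bo} J.-B.~Bost, Algebraic leaves of algebraic foliations over number fields, \textit{Publ.\ Math.\ IH\'ES} \textbf{93} (2001), 161--221.

\bibitem{cp} F.~Campana, M.~P\u{a}un, Foliations with positive slopes and birational stability of orbifold cotangent bundles, \textit{Publ.\ Math.\ IH\'ES} \textbf{129} (2019), 1--49.

\bibitem{dr} S.~Druel, On foliations with nef anti-canonical bundle, \textit{Trans.\ Amer.\ Math.\ Soc.} \textbf{369} (2017), 7765--7787.

\bibitem{gkp} D.~Greb, S.~Kebekus, T.~Peternell, Movable curves and semistable sheaves, \textit{Int.\ Math.\ Res.\ Not.} (2016), 536--570.

\bibitem{ho} A.~H\"oring, On a conjecture of Beltrametti and Sommese, \textit{J.\ Algebraic Geom.} \textbf{21} (2012), 721--751.

\bibitem{ijz} M.~Iwai, S.~Jinnouchi, S.~Zhang, Semipositivity of the orbifold second Chern class in Fujiki's class, arXiv:2607.18699.

\bibitem{ka82} Y.~Kawamata, Kodaira dimension of algebraic fiber spaces over curves, \textit{Invent.\ Math.} \textbf{66} (1982), 57--71.

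\bibitem{ka00} Y.~Kawamata, On effective non-vanishing and base-point-freeness, \textit{Asian J.\ Math.} \textbf{4} (2000), 173--181.

\bibitem{kst} S.~Kebekus, L.~Sol\'a Conde, M.~Toma, Rationally connected foliations after Bogomolov and McQuillan, \textit{J.\ Algebraic Geom.} \textbf{16} (2007), 65--81.

\bibitem{ko} J.~Koll\'ar, Higher direct images of dualizing sheaves I, \textit{Ann.\ of Math.} \textbf{123} (1986), 11--42.

\bibitem{la} R.~Lazarsfeld, \textit{Positivity in Algebraic Geometry II}, Springer, 2004.

\bibitem{liu} H.~Liu, Kawamata--Miyaoka type inequality for varieties with nef anticanonical divisor, arXiv:2608.26597.

\bibitem{mi} Y.~Miyaoka, The Chern classes and Kodaira dimension of a minimal variety, in: \textit{Algebraic Geometry, Sendai 1985}, Adv.\ Stud.\ Pure Math.\ \textbf{10} (1987), 449--476.

\bibitem{ou} W.~Ou, On generic nefness of tangent sheaves, \textit{Math.\ Z.} \textbf{304} (2023), Paper No.\ 58; arXiv:1703.03175.

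\bibitem{pe} T.~Peternell, Varieties with generically nef tangent bundles, \textit{J.\ Eur.\ Math.\ Soc.} \textbf{14} (2012), 571--603.

\bibitem{ps} M.~Popa, C.~Schnell, On direct images of pluricanonical bundles, \textit{Algebra Number Theory} \textbf{8} (2014), 2273--2295.

\bibitem{vi} E.~Viehweg, Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces, in: \textit{Algebraic Varieties and Analytic Varieties}, Adv.\ Stud.\ Pure Math.\ \textbf{1} (1983), 329--353.

\bibitem{vz} E.~Viehweg, K.~Zuo, On the isotriviality of families of projective manifolds over curves, \textit{J.\ Algebraic Geom.} \textbf{10} (2001), 781--799.

\bibitem{xie} Q.~Xie, On pseudo-effectivity of the second Chern classes for smooth threefolds, \textit{Manuscripta Math.} \textbf{115} (2004), 101--116; arXiv:math/0402251.

\end{thebibliography}

\end{document}
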